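\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\let\epsilon=\varepsilon

\title{Explicit stationary density of reflected Brownian motion\\ in an arbitrary wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the stationary density of obliquely reflected Brownian motion with drift in a planar wedge as one contour integral of a product of four double sine functions, with an explicit normalizing constant. The formula holds whenever a stationary distribution exists: the wedge need not be convex, and the process need not be a semimartingale. We deduce closed forms for the boundary Laplace transforms, the law of the angular coordinate and the behavior at the vertex. We also compute the resolvent, for an arbitrary drift and starting point.
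\end{abstract}

\section{Introduction and main results}

Franceschi and Raschel \cite{FR} expressed the Laplace transform of the stationary distribution of semimartingale reflected Brownian motion in a convex wedge in terms of Cauchy integrals. Here we compute the density itself, over the whole range of angles for which the reflected process is defined.

\subsection*{The process}

We identify $\mathbb R^2$ with $\mathbb C$, write $x=x_1+ix_2=re^{i\theta}$, and denote the scalar product by a dot. For $\beta\in(0,2\pi)$, let
\[
\W=\{re^{i\theta}:r\geq0,\ 0\leq\theta\leq\beta\},\qquad \W^*=\W\setminus\{0\}.
\]
The sides $F_1=\{\theta=0\}$ and $F_2=\{\theta=\beta\}$ of $\W^*$ carry the reflection vectors $v_1=e^{i\delta}$ and $v_2=e^{i(\beta-\epsilon)}$, where $\delta,\epsilon\in(0,\pi)$. The drift is
\[
\mu=-me^{i\omega},\qquad m\geq0,\quad |\omega-\beta/2|\leq\pi .
\]
The covariance is the identity; any nondegenerate covariance reduces to this by a linear map (see Appendix~\ref{app}). Put
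\[
L=\tfrac12\Delta+\mu\cdot\nabla,\qquad \alpha=\frac{\delta+\epsilon-\pi}{\beta}.
\]
The \emph{mirror symmetry} $x\mapsto x^\dagger=e^{i\beta}\bar x$ exchanges the sides and changes $(\delta,\epsilon,\omega)$ into $(\epsilon,\delta,\beta-\omega)$.

Reflected Brownian motion is a continuous process $Z$ in $\W$ which spends zero time at the vertex, and for which $f(Z_t)-\int_0^tLf(Z_s)\dd s$ is a submartingale whenever $f\in C_b^2(\W)$ is constant near $0$ and satisfies $v_j\cdot\nabla f\geq0$ on $F_j$. Let $T_0$ be the hitting time of $0$. We use three known facts.
\begin{itemize}
\item The process exists if and only if $\alpha<2$. It is then unique in law, strong Markov and Feller. See \cite{VW} for $\mu=0$ and \cite{LLR} in general.
\item Away from the vertex, $Z$ is locally the classical reflected Brownian motion in a half-plane \cite{SV}. In particular, It\^o's formula applies before $T_0$.
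\item If $\alpha\leq0$ and $Z_0\neq0$, then $T_0=\infty$ almost surely (\cite{VW} and Girsanov's theorem).
\end{itemize}
\emph{We assume $\alpha<2$ throughout.} The semimartingale range is $\alpha<1$, see \cite{Wi2}.

\subsection*{Earlier work}

Without drift and for $0\leq\alpha<2$, Williams \cite{Wi1} found the invariant density $r^{-\alpha}\sin(\delta-\alpha\theta)$, of infinite mass. With a drift, the general formulas concern Laplace transforms and assume $\alpha<1$. They are due to Franceschi and Raschel \cite{FR} for $\beta<\pi$, to Fayolle, Franceschi and Raschel \cite{FFR2} for $\beta>\pi$, and to Flin \cite{Fl} for $\beta=\pi$. Each involves the exponential of a Cauchy integral. For $\beta<\pi$, the parameters for which the transform is algebraic or satisfies a differential equation are classified in \cite{BEFHR}. The density has been computed for special parameters, for instance in \cite{Ha,HW,DM,BEFHR,FFR1,Fl}, and its asymptotics at infinity are studied in \cite{DaMi,FK}. The survey \cite{Fr} reviews the subject. It also derives a kernel equation for the transition probabilities of the semimartingale process in a quadrant, to which the same boundary value techniques apply.

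\subsection*{The double sine function}

Let $Q=\beta+\pi$ and $\Lambda=2\beta\mathbb N+2\pi\mathbb N$, where $\mathbb N=\{0,1,\dots\}$. For $0<\Re z<2Q$ put
\[
S(z)=\exp\int_0^\infty\Big(\frac{\sinh((Q-z)t)}{2\sinh(\beta t)\sinh(\pi t)}-\frac{Q-z}{2\beta\pi t}\Big)\frac{\mathrm dt}t .
\]
This is the double sine function with periods $2\beta$ and $2\pi$. It equals $G(2\beta,2\pi;i(z-Q))$ in the notation of \cite[Section III.A]{Ru}, where the following properties are proved. The function $S$ is meromorphic on $\mathbb C$, with poles on $-\Lambda$ and zeros on $2Q+\Lambda$, and
\begin{equation}\label{eq:S}
S(z+2\beta)=2\sin\frac z2\;S(z),\qquad S(z+2\pi)=2\sin\frac{\pi z}{2\beta}\;S(z),\qquad S(z)S(2Q-z)=1 .
\end{equation}
For some $c>0$, as $\Im z\to\pm\infty$ with $\Re z$ bounded,
\begin{equation}\label{eq:Sasy}
S(z)=\exp\Big(\mp\frac{i}{8\beta}\Big((z-Q)^2-\frac{\beta^2+\pi^2}3\Big)\Big)\big(1+O(e^{-c|\Im z|})\big).
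\end{equation}
We abbreviate $S(a+z)S(a-z)$ to $S(a\pm z)$, and for real $a,b$ we define
\[
M_{a,b}(z)=S(a+z)\,S(a+2\beta-z)\,S(b+z)\,S(b-z).
\]

\subsection*{Main results}

Let $\C$ be the broken line which goes from $-\pi+i\infty$ to $\pi+i\infty$ through $-\pi+i$ and $\pi+i$. Set
\begin{gather*}
a=2\delta-\omega,\qquad b=2\epsilon+\omega,\qquad M=M_{a,b},\qquad s(z)=2\sin\frac{z-\omega}2\;M(z),\\
K=S(2\delta)\,S(2\epsilon)\,S(2\delta-2\omega)\,S(2\epsilon+2\omega-2\beta),\qquad \Omega=4K\sin((1-\alpha)\beta).
\end{gather*}

\begin{thm}\label{thm:main}
Let $0<\beta<2\pi$ and $\alpha<2$. The process $Z$ has a stationary distribution if and only if
\begin{equation}\label{eq:cond}
m>0\qquad\text{and}\qquad\beta-\epsilon<\omega<\delta .
\end{equation}
This distribution $\Pi$ is then unique, and its density with respect to planar Lebesgue measure is
\begin{equation}\label{eq:main}
p(re^{i\theta})=\frac{m^2}{\pi\Omega}\;e^{-mr\cos(\theta-\omega)}\;\Im\int_\C e^{mr\cos z}\,s(\theta+z)\dd z .
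\end{equation}
For $\alpha=1$, where $\Omega=0$, the quotient $s/\Omega$ is to be replaced by $-\partial_\epsilon s/(4K)$.
\end{thm}

\begin{cor}\label{cor:main}
Assume \eqref{eq:cond}. For $\alpha=1$, read the quotients in (i) and (ii) as limits in $\epsilon$.
\begin{enumerate}
\item[(i)] As $r\to0$, uniformly in $\theta$,
\[
p(re^{i\theta})\sim\frac{2^{1+\alpha}m^{2-\alpha}}{\Omega\,\Gamma(1-\alpha)}\;r^{-\alpha}\sin(\delta-\alpha\theta).
\]
\item[(ii)] One has $\Pi(0\leq\arg x\leq\theta)=(A(\theta)-A(0))/\Omega$, where
\[
A(\theta)=\frac{M(2\theta-\omega)-M(\omega)\cos(\theta-\omega)}{\sin(\theta-\omega)} .
\]
\item[(iii)] If $\alpha<1$, $|\Re z|<\pi$ and $\Re\cos z\geq\cos(\theta-\omega)$, then
\[
\int_0^\infty e^{mr(\cos(\theta-\omega)-\cos z)}p(re^{i\theta})\dd r=\frac m\Omega\,\frac{s(\theta+z)-s(\theta-z)}{\sin z}.
\]
For $\theta=0$ the right-hand side equals $4m\,\Omega^{-1}\sin\delta\;S(a\pm z)\,S(b\pm z)$.
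\end{enumerate}
\end{cor}

These statements compare with the literature as follows.
\begin{itemize}
\item The case $\theta=0$ of (iii) evaluates the integral in the main theorem of \cite{FR}, see Appendix~\ref{app}. The two cases of that theorem, distinguished by an index, become a single product.
\item To our knowledge, \eqref{eq:main} is new even in the quadrant with $\alpha<1$, and no general formula was available for $1\leq\alpha<2$. In the latter range, (i) shows that the boundary Laplace transforms used in \cite{FR,FFR2,Fl} diverge.
\item For $\alpha<1$ the criterion \eqref{eq:cond} is known: see \cite{HoRo} for the quadrant and \cite{FFR2,Fl} for other wedges. We give a proof which covers all cases.
\item The order $r^{-\alpha}$ in (i) was predicted informally in \cite[Section 4.3]{FR}. For $\beta=\pi$, statement (i) is proved in \cite{Fl}, up to the constant.
\end{itemize}

Our second theorem determines the law of $Z$ at all times, and does not require \eqref{eq:cond}. Fix $\lambda>0$, let $k=\sqrt{m^2+2\lambda}$ and $\eta_j=\arccos(-\mu\cdot v_j/k)\in(0,\pi)$, and put
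\begin{gather*}
a_1=\eta_1-\delta,\quad a_2=2\pi-\eta_1-\delta,\quad b_1=\beta+\eta_2-\epsilon,\quad b_2=\beta+2\pi-\eta_2-\epsilon,\quad N=M_{a_1,b_1}M_{a_2,b_2},\\
P_-=\{-a_1,-a_2,-b_1,-b_2\}-\Lambda,\qquad P_+=\{a_1+2\beta,a_2+2\beta,b_1,b_2\}+\Lambda .
\end{gather*}
Call the parameters \emph{resonant} if $P_-\cap P_+\neq\emptyset$, and suppose that they are not. For real $y\neq0$, define the non-real number $\zeta$ by $k\cos\zeta=-\mu_1-iy$ and $0<\Re\zeta<\pi$. Let $\mathcal L_\theta$ be a path from $\theta-i\infty$ to $\theta+i\infty$, vertical outside a compact set, with $P_-$ and $\pm\zeta-2\beta\mathbb N$ on its left, and $P_+$ and $\pm\zeta+2\beta+2\beta\mathbb N$ on its right. Define
\[
H(x,y)=\frac{1}{2i\beta k\,(\cos\eta_1-\cos(\zeta-\delta))}\int_{\mathcal L_\theta}e^{-\mu\cdot x-kr\cos(w-\theta)}\,\frac{N(w)}{N(\zeta)}\,\frac{\sin\frac{\pi w}\beta}{\cos\frac{\pi\zeta}\beta-\cos\frac{\pi w}\beta}\dd w,
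\]
and let $H^\dagger$ be the same function for the mirror parameters.

\begin{thm}\label{thm:res}
Let $0<\beta<2\pi$, $\alpha<2$, $x\in\W^*$, and let $\mu$ be arbitrary. For non-resonant parameters and $\xi\in\mathbb R^2$ orthogonal to neither side,
\begin{equation}\label{eq:res}
\int_0^\infty e^{-\lambda t}\,\mathbb E_x\big[e^{i\xi\cdot Z_t}\big]\dd t=\frac{e^{i\xi\cdot x}-i(\xi\cdot v_1)H(x,\xi_1)-i(\xi\cdot v_2)H^\dagger(x^\dagger,\xi\cdot e^{i\beta})}{\lambda+|\xi|^2/2-i\mu\cdot\xi}.
\end{equation}
If the parameters are resonant, then $(\delta-t,\epsilon-t)$ is non-resonant for all small $t>0$, and \eqref{eq:res} holds with the right-hand side replaced by its limit as $t\downarrow0$.
\end{thm}

The remaining values of $\xi$, and the starting point $x=0$, follow by continuity.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:prelim}: the method, the function $M_{a,b}$, and a characterization of the resolvent
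\item Section \ref{sec:proof}: proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}
\item Section \ref{sec:res}: proof of Theorem \ref{thm:res}
\item Section \ref{sec:simp}: behavior at infinity and special cases
\item Appendix \ref{app}: translation to the quarter plane
\end{itemize}

\section{Method and preliminaries}\label{sec:prelim}

\subsection{The method and its origins}

We construct a solution of the adjoint boundary value problem of \cite{HaRe} as a superposition of exponentials. The two boundary conditions become symmetries of the amplitude $s$, which double sine functions satisfy. This is the Sommerfeld--Malyuzhinets method of diffraction theory \cite{Ma}. Van Dantzig \cite{vD} studied the Green function of the Helmholtz equation in an angle with oblique derivative conditions, which is the equation behind the case $\mu=0$ of Theorem~\ref{thm:res}. Related difference equations for the Laplace transforms appear in \cite{FK,BEFHR}.

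The solution is not visibly positive, and for $\alpha\geq1$ the usual basic adjoint relationship is unavailable. We therefore pair it directly with the resolvent of $Z$ in Green's formula. This requires a sharp estimate of the resolvent at the vertex (Proposition~\ref{prop:res}). Positivity then follows from irreducibility.

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{The function $M_{a,b}$}

\begin{lem}\label{lem:M}
The function $M_{a,b}$ is real on $\mathbb R$, its zeros are real, and its poles lie in
\begin{equation}\label{eq:poles}
\big(\{-a,-b\}-\Lambda\big)\cup\big(\{a+2\beta,b\}+\Lambda\big).
\end{equation}
It satisfies $M_{b-\beta,a+\beta}(\beta-z)=M_{a,b}(z)$ and
\begin{align}
2\sin\tfrac{a+z}2\;M_{a,b}(z)&=S(a+2\beta\pm z)\,S(b\pm z),\label{eq:even1}\\
2\sin\tfrac{b-z}2\;M_{a,b}(z)&=S(a+\beta\pm(z-\beta))\,S(b+\beta\pm(z-\beta)).\label{eq:even2}
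\end{align}
As $\Im z\to+\infty$ with $\Re z$, $a$, $b$ bounded,
\begin{equation}\label{eq:Masy}
M_{a,b}(z)=\exp\Big(\frac i2(a-\pi)-i\,\frac{a+b-2\pi-\beta}{2\beta}\,z\Big)\big(1+O(e^{-c\Im z})\big),
\end{equation}
and the derivatives of the error term in $z,a,b$ are also $O(e^{-c\Im z})$.
\end{lem}

\begin{proof}
The first assertions follow from the definition, and \eqref{eq:even1}--\eqref{eq:even2} from \eqref{eq:S}. By \eqref{eq:Sasy},
\[
S(d+z)S(d'-z)=\exp\Big(-\frac i{8\beta}(d+d'-2Q)(d-d'+2z)\Big)\big(1+O(e^{-c\Im z})\big).
\]
Taking $(d,d')=(a,a+2\beta)$ and $(b,b)$ gives \eqref{eq:Masy}. The last assertion follows from Cauchy's inequalities applied to the error term in \eqref{eq:Sasy}.
\end{proof}

\subsection{The process near the vertex}

Let $\tau_\rho=\inf\{t:|Z_t|\geq\rho\}$. For $\alpha>0$ we use the harmonic function of Varadhan and Williams \cite{VW},
\[
\Phi(x)=\Re(ie^{-i\delta}x^\alpha)=r^\alpha\sin(\delta-\alpha\theta).
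\]
It satisfies $v_j\cdot\nabla\Phi=0$ on $F_j$ and $|\nabla\Phi|=\alpha r^{\alpha-1}$. Since $\delta-\alpha\theta$ lies between $\delta$ and $\pi-\epsilon$, we have $\Phi\asymp r^\alpha$. Hence, for $\gamma>1$,
\begin{equation}\label{eq:Phi}
\Delta\Phi^\gamma=\gamma(\gamma-1)\Phi^{\gamma-2}|\nabla\Phi|^2\asymp r^{\alpha\gamma-2}.
\end{equation}

\begin{lem}\label{lem:vertex}
Let $0<\alpha<2$. There is $\rho_0>0$ such that, for $\rho\leq\rho_0$ and $0<|x|\leq\rho_0$,
\[
\mathbb E_0\tau_\rho\leq C\rho^2,\qquad \mathbb E_x[T_0\wedge\tau_{\rho_0}]\leq C|x|^\alpha,\qquad c|x|^\alpha\leq\mathbb P_x(\tau_{\rho_0}<T_0)\leq C|x|^\alpha .
\]
The constants are locally uniform in $(\delta,\epsilon)$.
\end{lem}

\begin{proof}
The function $F=\Phi^{2/\alpha}$ is homogeneous of degree $2$, and $LF\geq c$ near $0$ by \eqref{eq:Phi}. Let $\chi$ be smooth, with $\chi=0$ on $[0,1/2]$ and $\chi(t)=t$ for $t\geq1$, and let $f_n=\chi(nF)/n$. After a smooth truncation at large values of $F$, both $f_n$ and $-f_n$ are test functions for the submartingale problem. Near $0$ the functions $Lf_n$ are uniformly bounded, and they converge to $LF$ off the vertex. Since $Z$ spends no time at $0$,
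\[
C\rho^2\geq\mathbb E_0F(Z_{t\wedge\tau_\rho})=\mathbb E_0\int_0^{t\wedge\tau_\rho}LF(Z_s)\dd s\geq c\,\mathbb E_0[t\wedge\tau_\rho].
\]

Next choose $\gamma$ with $\alpha<\alpha\gamma<\min(2,\alpha+1)$ and set $V_\pm=\Phi\pm\Phi^\gamma$. As $r\to0$, the quantity \eqref{eq:Phi} dominates both $1$ and $\mu\cdot\nabla V_\pm=O(r^{\alpha-1})$. For small $\rho_0$ we thus have $LV_-\leq-1$, $LV_+\geq0$ and $V_\pm\asymp r^\alpha$ on $\{0<r\leq\rho_0\}$. With $T=T_0\wedge\tau_{\rho_0}$, It\^o's formula gives
\[
\mathbb E_xV_-(Z_T)+\mathbb E_xT\leq V_-(x),\qquad \mathbb E_xV_+(Z_T)\geq V_+(x),
\]
which prove the other estimates.
\end{proof}

\subsection{A characterization of the resolvent}

Let $\lambda>0$, let $g\in C_b^\infty(\mathbb R^2)$, and put $R_\lambda g(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}g(Z_t)\dd t$. By a \emph{solution} we mean a bounded function $h$, smooth on $\W^*$ up to the sides, such that
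\[
(\lambda-L)h=g\quad\text{in }\W^*,\qquad v_j\cdot\nabla h=0\quad\text{on }F_j\quad(j=1,2).
\]

\begin{prop}\label{prop:res}
The function $R_\lambda g$ is the unique solution which satisfies
\begin{equation}\label{eq:vertex}
|\nabla h(x)|=o(|x|^{\alpha-1})\qquad(x\to0).
\end{equation}
For $x\neq0$, the value $R_\lambda g(x)$ is continuous in $(\delta,\epsilon)$.
\end{prop}

\begin{proof}
We may take $g$ real. We use the local Schauder estimates for the oblique derivative problem \cite[Section 6.7]{GT}.

\emph{Step 1: $h=R_\lambda g$ is a solution.} This function is bounded and continuous, and $e^{-\lambda t}h(Z_t)+\int_0^te^{-\lambda s}g(Z_s)\dd s$ is a martingale. In the interior, this classically implies that $h$ is smooth and $(\lambda-L)h=g$.

Consider a small half-disc centered on $F_1$. The half-plane process commutes with horizontal translations. So, in a smaller half-disc, the martingale property also holds for mollifications $h_n,g_n$ of $h,g$ in the variable $x_1$. All horizontal derivatives of $h_n$ are bounded. Reading $(\lambda-L)h_n=g_n$ as an ordinary differential equation in $x_2$, we see that $h_n$ is smooth up to $F_1$. The local time term in It\^o's formula must vanish, so $v_1\cdot\nabla h_n=0$ on $F_1$. The Schauder estimates bound the derivatives of $h_n$ locally uniformly in $n$, and we let $n\to\infty$. The side $F_2$ is symmetric.

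\emph{Step 2: two bounds when $\alpha>0$.} With $h_0=h(0)$, we claim that
\begin{equation}\label{eq:two}
|h(x)-h_0|\leq C|x|^\alpha,\qquad \min_{|x|=\rho}|h(x)-h_0|\leq C\rho^2 .
\end{equation}
The process $h(Z_t)-\int_0^t(\lambda h-g)(Z_s)\dd s$ is a martingale. Stopping it at $T_0\wedge\tau_{\rho_0}$ and using Lemma~\ref{lem:vertex} gives the first bound. Stopping it at $\tau_\rho$ under $\mathbb P_0$ gives $|\mathbb E_0h(Z_{\tau_\rho})-h_0|\leq C\rho^2$. The second bound follows, since $h$ takes the value $\mathbb E_0h(Z_{\tau_\rho})$ somewhere on the arc $|x|=\rho$.

\emph{Step 3: the vertex condition.} We show that any real solution $h$ satisfies \eqref{eq:vertex}, provided that it satisfies \eqref{eq:two} for some $h_0$ when $\alpha>0$. Set $\alpha_+=\max(\alpha,0)$, with $h_0=0$ if $\alpha\leq0$. The functions $h_\rho(x)=\rho^{-\alpha_+}(h(\rho x)-h_0)$ are bounded by $C|x|^{\alpha_+}$, satisfy the boundary conditions, and solve
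\[
\tfrac12\Delta h_\rho+\rho\,\mu\cdot\nabla h_\rho-\lambda\rho^2h_\rho=\rho^{2-\alpha_+}(\lambda h_0-g(\rho x)).
\]
By the Schauder estimates, $(h_\rho)_{\rho\leq1}$ is relatively compact in $C^2_{\rm loc}(\W^*)$. In particular $|\nabla h|\leq C|x|^{\alpha_+-1}$ near $0$, which settles the case $\alpha<0$.

Let $\alpha\geq0$ and let $h_*$ be a limit point as $\rho\to0$. It is harmonic, satisfies the boundary conditions, and obeys $|h_*|\leq C|x|^\alpha$ and $|\nabla h_*|\leq C|x|^{\alpha-1}$. The function
\[
-ie^{i\delta}x^{1-\alpha}(\partial_1h_*-i\partial_2h_*)
\]
is therefore holomorphic, bounded, and real on both sides. In the variable $\log x$, repeated Schwarz reflection extends it to a bounded entire function. So it is a real constant $\kappa$.

If $\alpha=0$, then $h_*=\kappa(\sin\delta\log r-\theta\cos\delta)+\text{const}$, and boundedness forces $\kappa=0$. If $\alpha>0$, then $h_*=\kappa\Phi/\alpha$. By \eqref{eq:two} and $\alpha<2$, the function $h_*$ vanishes somewhere on the unit arc, so again $\kappa=0$. Hence $\nabla h_\rho\to0$ uniformly on the unit arc, which is \eqref{eq:vertex}.

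\emph{Step 4: uniqueness.} Let $D$ be the difference of two solutions satisfying \eqref{eq:vertex}. Then $e^{-\lambda t}D(Z_t)$ is a bounded local martingale before $T_0$. If $\alpha\leq0$, then $T_0=\infty$ and $D=0$. If $\alpha>0$, then $D$ has a limit $D(0)$ at the vertex, $D(x)-D(0)=o(|x|^\alpha)$, and $D(x)=D(0)\mathbb E_xe^{-\lambda T_0}$. But the strong Markov property at $\tau_{\rho_0}$ and Lemma~\ref{lem:vertex} give $1-\mathbb E_xe^{-\lambda T_0}\geq c|x|^\alpha$ near $0$. Hence $D(0)=0$.

\emph{Step 5: continuity.} Along a convergent sequence of angles $(\delta,\epsilon)$, the functions $R_\lambda g$ are uniformly bounded, hence relatively compact in $C^\infty_{\rm loc}(\W^*)$. Any limit point is a solution for the limiting angles. If the limiting $\alpha$ is positive, this solution satisfies \eqref{eq:two}, whose constants are locally uniform. By Steps 3 and 4 it is the resolvent.
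\end{proof}

\begin{lem}\label{lem:irr}
Let $\nu$ be a finite signed measure on $\W$ with $\nu R_1=\nu$ and $\nu(\W)=1$. Then $\nu$ is the unique stationary distribution of $Z$, and it charges every set of positive Lebesgue measure.
\end{lem}

\begin{proof}
From any starting point, $Z$ enters the interior of $\W$, where killed Brownian motion with drift has a positive transition density. So every nonzero positive $R_1$-invariant measure charges all sets of positive Lebesgue measure. Two such measures cannot be mutually singular.

If $\sigma$ is a finite signed invariant measure, then $\sigma^\pm\leq\sigma^\pm R_1$, with equality because the masses agree. Hence $\sigma^+=0$ or $\sigma^-=0$. Applied to $\nu$, this gives positivity. Applied to a difference of two invariant probabilities, it gives uniqueness. Finally, the law of $Z_t$ under $\mathbb P_\nu$ is $R_1$-invariant, so it equals $\nu$.
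\end{proof}

\section{A proof of Theorem \ref{thm:main} via Sommerfeld integrals}\label{sec:proof}

Until Section \ref{sec:nec} we assume \eqref{eq:cond} and, by Brownian scaling, $m=1$. The numbers
\[
\delta'=\delta-\omega,\qquad\epsilon'=\epsilon+\omega-\beta
\]
are positive, and $\delta'+\epsilon'=\pi-(1-\alpha)\beta<\min(Q,2\pi)$. Therefore $0<K<\infty$, and $\Omega=0$ only if $\alpha=1$. Define
\begin{equation}\label{eq:u}
u(r,\theta)=\frac1\pi\,\Im\int_\C e^{r\cos z}s(\theta+z)\dd z=\frac1{2\pi i}\int_\C e^{r\cos z}\big(s(\theta+z)-s(\theta-z)\big)\dd z .
\end{equation}
The two expressions agree because $s(\bar z)=\overline{s(z)}$. They converge because the poles of $s$ are real and, by \eqref{eq:Masy} and $a+b=2\pi+2\alpha\beta$,
\begin{equation}\label{eq:sasy}
s(z)=e^{\pm i(\delta-\alpha z)}\big(1+O(e^{-c|\Im z|})\big)\qquad(\Im z\to\pm\infty).
\end{equation}
Put $P=e^{\mu\cdot x}u$. For $\alpha\neq1$, formula \eqref{eq:main} reads $p=P/\Omega$.

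\subsection{The adjoint problem}

\begin{lem}\label{lem:adj}
The function $P$ is smooth on $\W^*$ and satisfies
\begin{equation}\label{eq:adj}
\tfrac12\Delta P-\mu\cdot\nabla P=0\quad\text{in }\W^*,\qquad \partial_2P-2\mu_2P-\cot\delta\;\partial_1P=0\quad\text{on }F_1,
\end{equation}
together with the mirror image of the last condition on $F_2$.
\end{lem}

\begin{proof}
Let $\C'$ be the union of $\C$ and its image under $z\mapsto-z$, so that even functions have integral zero over $\C'$. For $\theta$ near a fixed $\theta_0$, Cauchy's theorem gives
\[
P(x)=\frac1{2\pi i}\int_{\theta_0+\C'}\exp\big(x_1(\cos z-\cos\omega)+x_2(\sin z-\sin\omega)\big)\,s(z)\dd z .
\]
We may differentiate under the integral, and each exponential solves the first equation. Take $\theta_0=0$. The boundary operator multiplies the integrand by
\[
\sin z+\sin\omega-\cot\delta\,(\cos z-\cos\omega)=\frac2{\sin\delta}\,\sin\frac{z+\omega}2\,\sin\frac{z+a}2 .
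\]
The product of this factor and $s(z)$ is even, by \eqref{eq:even1}. For $x_2=0$ the exponential is also even, so the integral vanishes.

The mirror symmetry changes $(a,b)$ into $(b-\beta,a+\beta)$, hence $s(z)$ into $-s(\beta-z)$, and $u(r,\theta)$ into $u(r,\beta-\theta)$. This gives the condition on $F_2$.
\end{proof}

\subsection{Behavior at infinity and at the vertex}

The formula
\[
U_\theta(\cos z)=\frac{s(\theta+z)-s(\theta-z)}{\sin z},\qquad|\Re z|<\pi,
\]
defines a meromorphic function $U_\theta$ on $\mathbb C\setminus(-\infty,-1]$, since the right-hand side is even in $z$. By \eqref{eq:sasy}, as $q\to\infty$,
\begin{equation}\label{eq:Uasy}
U_\theta(q)=2^{1+\alpha}\sin(\delta-\alpha\theta)\,q^{\alpha-1}+O(|q|^{\alpha-1-c}).
\end{equation}
This expansion is uniform in $\theta$ and locally uniform in $\epsilon$. By Lemma~\ref{lem:M}, it may be differentiated in both variables after decreasing $c$.

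\begin{lem}\label{lem:est}
The functions $P$ and $\nabla P$ are $O(e^{-cr})$ as $r\to\infty$. As $r\to0$,
\begin{equation}\label{eq:uasy}
u(r,\theta)=\frac{2^{1+\alpha}}{\Gamma(1-\alpha)}\,r^{-\alpha}\sin(\delta-\alpha\theta)+O(r^{c-\alpha}).
\end{equation}
The first assertion also holds for $\partial_\epsilon P$. The operators $r\partial_r$, $\partial_\theta$, $\partial_\epsilon$ and their products may be applied to \eqref{eq:uasy}. All bounds are uniform in $\theta$ and locally uniform in $\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:poles}, $s$ has no pole in $I=(-\min(a,b),\min(a+2\beta,b))$. This interval contains $\omega$, because the four numbers
\[
\omega+a=2\delta,\quad\omega+b=2\epsilon'+2\beta,\quad a+2\beta-\omega=2\delta'+2\beta,\quad b-\omega=2\epsilon
\]
are positive. It contains $[-\omega,2\beta-\omega]$, because
\[
-\omega+a=2\delta',\quad-\omega+b=2\epsilon,\quad a+2\beta-(2\beta-\omega)=2\delta,\quad b-(2\beta-\omega)=2\epsilon'
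\]
are positive too. For $\theta\in[0,\beta]$, it therefore contains the segment with center $\theta$ and endpoints $\omega$ and $2\theta-\omega$. Moreover $|\theta-\omega|<\pi$ by \eqref{eq:cond}.

Put $q_\theta=\cos(\theta-\omega)$. By the above and compactness, there is $c_0>0$ such that every $U_\theta$ is holomorphic off $(-\infty,q_\theta-2c_0]$. In the sector $\Sigma_\theta=\{|\arg(q-q_\theta+c_0)|\leq3\pi/4\}$ we then have $|U_\theta(q)|\leq C(1+|q|)^{\alpha-1}$. Substituting $q=\cos z$ in \eqref{eq:u} and deforming the contour gives
\begin{equation}\label{eq:hankel}
u(r,\theta)=\frac1{2\pi i}\int_{\partial\Sigma_\theta}e^{rq}\,U_\theta(q)\dd q,
\end{equation}
with $\partial\Sigma_\theta$ oriented upwards. Hence $|u|\leq Ce^{r(q_\theta-c_0)}$ for $r\geq1$. As $\mu\cdot x=-rq_\theta$, this is the bound on $P$.

For small $r$, translate the contour so that its apex is at $1/r$, and insert \eqref{eq:Uasy}. Hankel's formula $\frac1{2\pi i}\int e^{rq}q^{\alpha-1}\dd q=r^{-\alpha}/\Gamma(1-\alpha)$ gives the main term of \eqref{eq:uasy}. The substitution $q\mapsto q/r$ bounds the error term.

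Derivatives of $u$ are given by \eqref{eq:hankel} with an additional factor $q$, or with $s$ replaced by its derivatives in $z$ or $\epsilon$. The poles of these derivatives also lie in \eqref{eq:poles}, so the same arguments apply.
\end{proof}

\subsection{The total mass}

\begin{lem}\label{lem:mass}
One has $\int_0^\infty P(re^{i\theta})\,r\dd r=A'(\theta)$ and $\int_\W P=\Omega$.
\end{lem}

\begin{proof}
On $\partial\Sigma_\theta$ we have $\Re(q_\theta-q)\geq c(1+|q|)$. Since $\alpha<2$, we may use Fubini's theorem in \eqref{eq:hankel} and then close the contour to the right:
\[
\int_0^\infty re^{-rq_\theta}u(r,\theta)\dd r=\frac1{2\pi i}\int_{\partial\Sigma_\theta}\frac{U_\theta(q)}{(q-q_\theta)^2}\dd q=-U_\theta'(q_\theta).
\]
As $s(\omega)=0$ and $s'(\omega)=M(\omega)$, for $\theta\neq\omega$ this equals
\[
\frac{s'(2\theta-\omega)+M(\omega)}{\sin^2(\theta-\omega)}-\frac{s(2\theta-\omega)\cos(\theta-\omega)}{\sin^3(\theta-\omega)}
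=\frac{\mathrm d}{\mathrm d\theta}\Big(\frac{s(2\theta-\omega)}{2\sin^2(\theta-\omega)}-M(\omega)\cot(\theta-\omega)\Big)=A'(\theta).
\]
The singularity of $A$ at $\omega$ is removable. Next, \eqref{eq:S} gives
\[
M(-\omega)=4K\sin\delta\sin\epsilon',\qquad M(\omega)=4K\sin\delta'\sin\epsilon',\qquad M(2\beta-\omega)=4K\sin\delta'\sin\epsilon .
\]
Expanding $\sin\delta=\sin(\delta'+\omega)$ and $\sin\epsilon=\sin(\epsilon'+\beta-\omega)$, we get
\[
A(0)=-4K\cos\delta'\sin\epsilon',\qquad A(\beta)=4K\sin\delta'\cos\epsilon'
\]
(by continuity in $\omega$ if $\omega\in\{0,\beta\}$). The difference is $4K\sin(\delta'+\epsilon')=\Omega$.
\end{proof}

\begin{prop}\label{prop:p}
The function $p$ defined by \eqref{eq:main} solves the adjoint problem of Lemma~\ref{lem:adj} and has integral $1$. Both $p$ and $\nabla p$ decay exponentially at infinity, and $|p|+r|\nabla p|=O(r^{-\alpha})$ at the vertex.
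\end{prop}

\begin{proof}
For $\alpha\neq1$ this is contained in Lemmas \ref{lem:adj}--\ref{lem:mass}. If $\alpha=1$, then $a+b=2Q$, and \eqref{eq:S} gives
\[
s(z)=4\sin\tfrac{z-\omega}2\sin\tfrac{a-z}2=2\cos(z-\delta)-2\cos(\delta-\omega).
\]
Thus $U_\theta$ is constant, and $P\equiv0$ by \eqref{eq:hankel}. Since $\partial_\epsilon\Omega=-4K$, the convention of Theorem~\ref{thm:main} means that $p=\partial_\epsilon P/\partial_\epsilon\Omega$.

We differentiate the three lemmas in $\epsilon$, as Lemma~\ref{lem:est} permits. In the boundary condition on $F_2$, the derivative of $\cot\epsilon$ multiplies a derivative of $P\equiv0$ and contributes nothing. No logarithm arises from \eqref{eq:uasy}, because $1/\Gamma(1-\alpha)$ vanishes at $\alpha=1$. All the assertions follow.
\end{proof}

\subsection{Stationarity}

\begin{proof}[Proof of Theorem \ref{thm:main} under \eqref{eq:cond}]
Let $g\in C_c^\infty(\mathbb R^2)$ and $h=R_1g$. By \eqref{eq:adj},
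\[
2p\,Lh=\operatorname{div}(p\nabla h-h\nabla p+2hp\,\mu).
\]
On $F_1$ we have $\partial_2h=-\cot\delta\,\partial_1h$. Together with \eqref{eq:adj}, this shows that the outward normal component of the vector field is $\cot\delta\,\partial_r(hp)$. On $F_2$ it is $\cot\epsilon\,\partial_r(hp)$. The Schauder estimates bound $\nabla h$ on $\{r\geq1\}$, so infinity contributes nothing to the divergence theorem. We obtain $-2\int_{\{r>\rho\}}p\,Lh=B_\rho(h)$, where
\[
B_\rho(h)=\int_0^\beta\big(p\,\partial_rh-h\,\partial_rp+2hp\,\mu\cdot e^{i\theta}\big)(\rho e^{i\theta})\,\rho\dd\theta+\cot\delta\,(hp)(\rho)+\cot\epsilon\,(hp)(\rho e^{i\beta}).
\]
The same computation for the constant function gives $B_\rho(1)=0$. Therefore
\[
|B_\rho(h)|=|B_\rho(h-h(\rho))|\leq C\rho^{1-\alpha}\max_{|x|=\rho}|\nabla h(x)|\longrightarrow0\qquad(\rho\to0),
\]
by Propositions \ref{prop:p} and \ref{prop:res}. Since $Lh=h-g$, this gives $\int p\,R_1g=\int p\,g$. The signed measure $p(x)\dd x$ is thus $R_1$-invariant and has mass $1$. By Lemma~\ref{lem:irr}, it is the unique stationary distribution.
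\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) follows from \eqref{eq:uasy} and part (ii) from Lemma~\ref{lem:mass}, after differentiation in $\epsilon$ if $\alpha=1$. If $\alpha<1$ and $\Re q\geq q_\theta$, the argument of Lemma~\ref{lem:mass} applies without the factor $r$ and gives $\int_0^\infty e^{-rq}u\dd r=U_\theta(q)$. This is the first formula of (iii). For the second, use $M(z)=2\sin\frac{a-z}2\,S(a\pm z)S(b\pm z)$ and
\[
\sin\tfrac{z-\omega}2\sin\tfrac{a-z}2+\sin\tfrac{z+\omega}2\sin\tfrac{a+z}2=\sin\delta\,\sin z .\qedhere
\]
\end{proof}

\subsection{Necessity of the drift condition}\label{sec:nec}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that \eqref{eq:cond} fails and that $\Pi$ is a stationary distribution. By Lemma~\ref{lem:irr}, it is unique and charges all sets of positive Lebesgue measure. If $m=0$, Brownian scaling makes $\Pi$ invariant under dilations, which is impossible. So $m>0$, and by mirror symmetry we may assume $\delta\leq\omega\leq\pi+\beta/2$.

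Write $\ell_\psi(x)=x_1\sin\psi-x_2\cos\psi$. Fix $\psi\in(\beta/2,\min(\beta,\pi))$, and let $\sigma$ be the exit time from the sector $D=\{x_2\geq0,\ \ell_\psi(x)>0\}$. Up to time $\sigma$, $Z$ coincides with the Brownian motion $X$ of drift $\mu$ reflected along $v_1$ in the upper half-plane.

\emph{Case $\omega>\delta$.} Almost surely $X_t/t$ converges. The limit is the positive number $m\sin(\omega-\delta)/\sin\delta$ if $\omega\leq\pi$, and it is $\mu$ otherwise. In both cases its argument lies in $[0,\beta/2]$, so $\ell_\psi(X_t)\to+\infty$. By horizontal translation, for each $x_2\geq0$ and all large $x_1$, the event $\{\sigma=\infty,\ |Z_t|\to\infty\}$ has positive $\mathbb P_x$-probability. Hence $\mathbb P_\Pi(|Z_t|\to\infty)>0$, which contradicts stationarity.

\emph{Case $\omega=\delta$.} Apply Kac's lemma to the chain $(Z_n)_{n\in\mathbb N}$. Its mean return time to $\W\setminus D$ is finite from $\Pi$-almost every point of that set, hence from some interior point. From such a point, the law of $Z_1$ charges all sets of positive Lebesgue measure. Therefore $\mathbb E_x\sigma<\infty$ for almost every $x\in D$.

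Since $\ell_\delta(v_1)=\ell_\delta(\mu)=0$, the process $\ell_\delta(X)$ is a standard Brownian motion. The ordinate $Y$ of $X$ is a reflected Brownian motion with negative drift, so It\^o's formula gives $\mathbb E_xY_\sigma^4\leq x_2^4+C\,\mathbb E_x\sigma$. Also $|\ell_\delta(X_\sigma)|\leq Y_\sigma/\sin\psi$. By Wald's identity,
\[
\ell_\delta(x)^2+\mathbb E_x\sigma=\mathbb E_x\ell_\delta(X_\sigma)^2\leq C\,(x_2^4+\mathbb E_x\sigma)^{1/2}.
\]
This bounds $\ell_\delta$ almost everywhere on $D\cap\{x_2\leq1\}$, a contradiction.
\end{proof}

\section{A proof of Theorem \ref{thm:res}}\label{sec:res}

Assume first that the parameters are non-resonant; this property is invariant under mirror symmetry. Put
\[
e_w(x)=e^{-\mu\cdot x-kr\cos(w-\theta)},\qquad J(w)=\frac\pi\beta\,\frac{\sin(\pi w/\beta)}{\cos(\pi\zeta/\beta)-\cos(\pi w/\beta)} .
\]
The function $J$ is odd and $2\beta$-periodic, with simple poles of residue $1$ at $\pm\zeta+2\beta\mathbb Z$. We have $Le_w=\lambda e_w$ and $v_j\cdot\nabla e_w=k\,d_j(w)e_w$, where
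\begin{align*}
d_1(w)&=\cos\eta_1-\cos(w-\delta)=-2\sin\tfrac{a_1+w}2\sin\tfrac{a_2+w}2,\\
d_2(w)&=\cos\eta_2-\cos(w-\beta+\epsilon)=-2\sin\tfrac{b_1-w}2\sin\tfrac{b_2-w}2 .
\end{align*}
Since $\zeta$ is not real, $d_1(\zeta)N(\zeta)$ is finite and nonzero, and
\[
H(x,y)=\frac1{k\,d_1(\zeta)N(\zeta)}\,\frac1{2\pi i}\int_{\mathcal L_\theta}e_w(x)N(w)J(w)\dd w .
\]
By \eqref{eq:Masy}, $N(w)J(w)=O(e^{-\nu|\Im w|})$ with $\nu=(\delta+\epsilon)/\beta=\alpha+\pi/\beta>0$. The contour may be kept fixed when $\theta$ varies slightly. So $H$ is smooth on $\W^*$ and $LH=\lambda H$. We call a pole \emph{left} or \emph{right} according to its position relative to $\mathcal L_\theta$.

\begin{lem}\label{lem:Hbc}
One has $v_1\cdot\nabla H=e^{iyr}$ on $F_1$ and $v_2\cdot\nabla H=0$ on $F_2$.
\end{lem}

\begin{proof}
For $x\in F_1$, the function $f(w)=e_w(x)d_1(w)N(w)J(w)$ is odd by \eqref{eq:even1}. By the same formula, its real poles lie in $P_+\cup(-P_+)$, and $-P_+\subset P_-$. Thus $w\mapsto-w$ exchanges left and right poles, except for $\pm\zeta$, which are both left. Let $\mathcal L'$ be the path $-\mathcal L_0$, oriented upwards. Then
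\[
2\int_{\mathcal L_0}f=\int_{\mathcal L_0}f-\int_{\mathcal L'}f=2\pi i\,(\operatorname{Res}_\zeta f+\operatorname{Res}_{-\zeta}f)=4\pi i\,e^{iyr}d_1(\zeta)N(\zeta).
\]
For $x\in F_2$, the function $e_w(x)d_2(w)N(w)J(w)$ changes sign under $w\mapsto2\beta-w$, by \eqref{eq:even2}. Its real poles lie in $P_-\cup(2\beta-P_-)$, and $2\beta-P_-\subset P_+$. This symmetry exchanges all left and right poles, so the same computation gives zero.
\end{proof}

\begin{lem}\label{lem:Hbd}
The function $H(\cdot,y)$ is bounded on $\{r\geq1\}$.
\end{lem}

\begin{proof}
Choose $c_0\in(0,\pi/2)$ with $k\cos c_0>m$. Then $|e_w(x)|\leq e^{-cr}$ whenever $|\Re w-\theta|\leq c_0$. Move $\mathcal L_\theta$ to a pole-free vertical line in this strip, taken from a fixed finite family. The integral over the line is bounded, and so are the residues collected inside the strip. There remain finitely many residues, at left poles with $\Re w>\theta$ and at right poles with $\Re w<\theta$.

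\emph{Real poles.} The vector $\mu+ke^{-ia_1}$ is orthogonal to $v_1$. Its component $c_1$ along $-iv_1$ is positive, because $k^2\sin^2\eta_1=2\lambda+(\mu\cdot iv_1)^2$. Thus $e_{-a_1}(x)=e^{-c_1r\sin(\delta-\theta)}$. With the mirror statement, this gives
\[
e_{-a_1}(x)\leq e^{-cr}\ \text{ if }0\leq\theta\leq-a_1,\qquad e_{b_1}(x)\leq e^{-cr}\ \text{ if }b_1\leq\theta\leq\beta .
\]
A real left pole $w>\theta$ satisfies $w\leq-a_1$ or $w\leq-b_1$. In the first case $0<w-\theta\leq-a_1-\theta<\pi$, so $e_w\leq e_{-a_1}$. In the second case $0<w-\theta\leq\theta-b_1<\pi$, so $e_w\leq e_{b_1}$. Hence the residue decays exponentially, whatever the order of the pole. Real right poles are symmetric.

\emph{Non-real poles.} These are simple. The relevant ones are $w=\zeta-2j\beta$ with $j\geq0$ and $\Re w>\theta$, and $w=-\zeta+2j\beta$ with $j\geq1$ and $\Re w<\theta$. In both cases $|\Re w-\theta|\leq\Re\zeta-\theta<\pi$. So $x_2\geq0$ and
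\[
|e_w(x)|\leq|e_\zeta(x)|=e^{-x_2(\mu_2+k\Re\sin\zeta)}\leq1 .
\]
The last inequality holds because $\Re\sin\zeta>0$ and $\Re(k^2\sin^2\zeta)=2\lambda+\mu_2^2+y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Near the vertex, the decay of $NJ$ gives
\begin{equation}\label{eq:Hder}
|\nabla^jH|\leq C+C\int_0^\infty e^{(j-\nu)t-kr\cosh t}\dd t\qquad(r\leq1,\ j=0,1,2).
\end{equation}
Let $h$ be the right-hand side of \eqref{eq:res}. By Lemmas \ref{lem:Hbc} and \ref{lem:Hbd}, and \eqref{eq:Hder} with $j=0$, it is a solution in the sense of Proposition~\ref{prop:res} for $g(x)=e^{i\xi\cdot x}$. It remains to check \eqref{eq:vertex}.

If $\alpha<1$, choose $\nu'$ with $\alpha<\nu'<\min(1,\nu)$. Then \eqref{eq:Hder} gives $\nabla h=O(r^{\nu'-1})$, which suffices.

If $\alpha>1$, then $\beta<\pi$ and $\nu>2$. By \eqref{eq:Hder}, $\nabla h$ is Lipschitz near the vertex. Its value there is orthogonal to $v_1$ and $v_2$, which are independent because $\pi<\delta+\epsilon-\beta<2\pi$. Hence $\nabla h=O(r)=o(r^{\alpha-1})$.

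If $\alpha=1$, then $v_2=-v_1$ and $b_1=-a_1$, so the parameters are resonant.

Finally, resonance means that one of the numbers $a_i+b_j$, $a_i+a_j+2\beta$, $b_i+b_j$ lies in the closed discrete set $-\Lambda$. We have $|\partial\eta_1/\partial\delta|=|\mu\cdot iv_1|/(k\sin\eta_1)<1$, and likewise $|\partial\eta_2/\partial\epsilon|<1$. So each of these numbers is strictly increasing in $t$ along $(\delta-t,\epsilon-t)$, and there is no resonance for small $t>0$. The continuity statement of Proposition~\ref{prop:res} completes the proof.
\end{proof}

\section{Asymptotics and simplifications of the density}\label{sec:simp}

Assume \eqref{eq:cond}, $m=1$ and $\alpha\neq1$, so that $p=e^{\mu\cdot x}u/\Omega$.

\begin{prop}
Let $G(z)=\cos\frac{z-\omega}2\,\sin\frac{\pi z}\beta\;M_{a-\pi,b-\pi}(z)$. If $\theta\pm\pi$ are not poles of $s$, then
\begin{equation}\label{eq:real}
u(r,\theta)=-\sum_{|z_0-\theta|<\pi}\operatorname*{Res}_{z=z_0}\big(e^{r\cos(z-\theta)}s(z)\big)+\frac{4\sin\pi\alpha}\pi\int_{\mathbb R}e^{-r\cosh t}\,G(\theta+it)\dd t,
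\end{equation}
where the sum runs over the poles of $s$, and the last term is omitted if $\alpha$ is an integer.
\end{prop}

\begin{proof}
Deform $\C'$ into the line $\Re z=\pi$ oriented upwards and the line $\Re z=-\pi$ oriented downwards. The real poles between them are encircled clockwise. The second identity in \eqref{eq:S} gives
\[
M(z\pm\pi)=\pm4\sin\frac{\pi(a-\pi\pm z)}{2\beta}\,\sin\frac{\pi(b-\pi\pm z)}{2\beta}\;M_{a-\pi,b-\pi}(z)
\]
for each choice of sign. Hence $s(z+\pi)-s(z-\pi)=8\sin(\pi\alpha)\,G(z)$.
\end{proof}

For non-integer $\alpha$, Laplace's method shows that the integral in \eqref{eq:real} is $\sqrt{2\pi/r}\,e^{-r}(G(\theta)+O(1/r))$. In these directions, \eqref{eq:real} thus gives the pole and saddle point contributions studied in \cite{DaMi,FK}, with explicit constants. Three known cases serve as checks.

\begin{itemize}
\item \emph{Sums of exponentials.} If $\alpha\in-\mathbb N$, then $s$ is $2\pi$-periodic and only the residues remain. The density is a finite sum of exponentials, as in \cite{DM}, with polynomial factors if poles coincide. For $\alpha=0$ one finds $s(z)=\sin\frac{z-\omega}2/\sin\frac{z+a}2$ and $u=2\sin\delta\,e^{r\cos(\theta+a)}$, the exponential density of \cite{HW}.
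\item \emph{The case $M\equiv1$.} This occurs for $a=\pi$ and $b=\pi+\beta$, where $\alpha=1/2$. Then $u=\sqrt{8/(\pi r)}\;e^{-r}\cos\frac{\theta-\omega}2$, a density of the type found in \cite{Ha,FFR1}.
\item \emph{Orthogonal reflections in the quadrant.} Here $\delta=\epsilon=\beta$, and \eqref{eq:S} gives
\[
S(a\pm z)\,S(b\pm z)=\frac{\cos\omega-\cos z}{\cos(\pi\omega/\beta)-\cos(\pi z/\beta)} .
\]
Corollary~\ref{cor:main}(iii) becomes the formula of \cite{FRt}.
\end{itemize}

\appendix
\section{Translation to the quarter plane}\label{app}

Consider reflected Brownian motion in $\mathbb R_+^2$ with nondegenerate covariance $(\sigma_{ij})$, and let $\cos\beta=-\sigma_{12}/\sqrt{\sigma_{11}\sigma_{22}}$ with $\beta\in(0,\pi)$. As in \cite[Appendix A]{FR}, the map
\[
T=\begin{pmatrix}1/\sin\beta&\cot\beta\\0&1\end{pmatrix}\begin{pmatrix}\sigma_{11}^{-1/2}&0\\0&\sigma_{22}^{-1/2}\end{pmatrix}
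\]
sends it to the process in $\W$ with identity covariance. The drift and reflection vectors are replaced by their images, which define $m,\omega,\delta,\epsilon$. The stationary density in the quadrant is therefore $(\det T)\,p(Tx)$.

For $\alpha<1$, the boundary measures of \cite{FR} are multiples of the restrictions of this density to the axes (see \cite{Fr}). By Corollary~\ref{cor:main}(iii), the Laplace transform $\varphi_2$ of \cite[Theorem 1]{FR} is
\[
\varphi_2\Big(\frac{m(\cos\omega-\cos z)}{\sqrt{\sigma_{11}}\,\sin\beta}\Big)=\varphi_2(0)\,\frac{S(a\pm z)\,S(b\pm z)}{S(a\pm\omega)\,S(b\pm\omega)},
\]
and $\varphi_1$ follows by mirror symmetry.

\end{document}
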